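\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{On the constants in Mahler's transference theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\DeclareMathOperator{\vol}{vol}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bxi}{\pmb\xi}
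\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
We lower the leading constant in the best known bounds for the first $d-1$ consecutive minima of a $d$-dimensional parallelepiped whose pseudo-compound contains a nonzero integer point. We also estimate the optimal bounds from below and relate them to the optimal constant in Siegel's lemma.
\end{abstract}

\section{Introduction}

The subject of this paper is the size of the constants in Mahler's theorem on a bilinear form \cite{mahler}. That theorem underlies the classical transference inequalities, Khintchine's among them. We state it in the geometric language used by German and Evdokimov \cite{GE}.

Put $\cB_d=[-1,1]^d$. Every $\vec0$-symmetric parallelepiped in $\R^d$ can be written as $\Pi=A^{-1}\cB_d$ with a nonsingular matrix $A$. Its \emph{pseudo-compound} is
\[ \Pi^\ast=(A')^{-1}\cB_d,\qquad\text{where }\ A'=(\det A)(\tr A)^{-1}. \]
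As usual, $\mu_k(\Pi,\Z^d)$ is the least $\mu$ for which $\mu\Pi$ contains $k$ linearly independent integer points.

\begin{classic}[K.\,Mahler] \label{t:mahler}
If $\mu_1(\Pi^\ast,\Z^d)\leq1$, then $\mu_1(\Pi,\Z^d)\leq d-1$.
\end{classic}

The main result of \cite{GE} reduces the constant and covers further minima.

\begin{classic}[O.\,N.\,German, K.\,G.\,Evdokimov] \label{t:GE}
Suppose that
\begin{equation} \label{eq:hyp}
  \mu_1(\Pi^\ast,\Z^d)\leq1\quad\text{ and }\quad\mu_1(\Pi,\Z^d)\geq1.
\end{equation}
Then $\mu_k(\Pi,\Z^d)\leq d^{\frac1{2(d-k)}}$ for $k=1,\ldots,d-1$.
\end{classic}

Its proof applies Minkowski's theorem on consecutive minima to a central section of $\Pi$. With the exact volume of the worst section, this argument replaces the base $d$ by $(\pi/6+o(1))d$. We show that $\pi/6$ can be lowered, simultaneously for all $k$. We also show that, for every $k$, the factor $1/2$ in the exponent cannot be replaced by anything smaller than $1/3$.

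\section{Transference constants and Siegel's lemma}

We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the sup-norm. Throughout, $d\geq2$ and $1\leq k\leq d-1$.

\begin{definition}
Let $M_{d,k}$ be the supremum of $\mu_k(\Pi,\Z^d)$ over all $\Pi$ satisfying \eqref{eq:hyp}.
\end{definition}

\begin{definition}
Let $s_d$ be the least number such that for every nonzero $\vec a\in\Z^d$ there is a nonzero $\vec x\in\Z^d$ with $\langle\vec a,\vec x\rangle=0$ and $|\vec x|_\infty^{d-1}\leq s_d|\vec a|_\infty$.
\end{definition}

Thus $s_d$ is the optimal constant in Siegel's lemma for one equation. It is known that $s_2=1$, $s_3=4/3$ and $s_4=27/19$ (see \cite{aliev,schinzel}, and the survey \cite{AH}). Aliev \cite{aliev} bounded $s_d$ by means of a sharp estimate for sections of the cube. If that estimate is used in the proof of Theorem \ref{t:GE} instead of Vaaler's theorem \cite{vaaler}, the outcome is the following.

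\begin{classic}[after I.\,Aliev] \label{t:aliev}
We have $M_{d,k}^{\,d-k}\leq\sigma_d^{-1}$, where
\[ \sigma_d=\frac2\pi\int_0^\infty\Big(\frac{\sin u}u\Big)^ddu,\qquad\sigma_d^{-1}\sim\sqrt{\pi d/6}\quad\text{as }\ d\to\infty. \]
\end{classic}

Two recent advances on Erd\H os's problem on distinct subset sums bear on this bound. First, Erd\H os's conjecture has been disproved (see \cite{FME}), and a construction of B.\,Alexeev, reported in \cite[Section 1.2]{chakraborty}, gives the following.

\begin{classic}[B.\,Alexeev] \label{t:alexeev}
There are sets of $n$ positive integers with pairwise distinct subset sums whose largest element is $O(2^nn^{-1/3})$.
\end{classic}

Second, Chakraborty \cite{chakraborty} improved the leading constant in the lower bound for the largest element. His general theorem, quoted below as Theorem \ref{t:chak}, concerns almost disjoint translates. After a discretization it improves Theorem \ref{t:aliev} for $k=1$. It does not apply directly when $k>1$, since Minkowski's theorem on consecutive minima does not produce a packing by parallelepipeds of the required volume.

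Our main result is an improvement of Theorems \ref{t:GE} and \ref{t:aliev} in the whole range of $k$.

\begin{theorem} \label{t:main}
There are absolute constants $c<\pi/6$ and $d_0$ with the following property. If $d\geq d_0$ and $\Pi$ satisfies \eqref{eq:hyp}, then
\[ \mu_k(\Pi,\Z^d)\leq(cd)^{\frac1{2(d-k)}},\qquad k=1,\ldots,d-1. \]
\end{theorem}

The new part of the proof is a stability statement for Minkowski's theorem. If that theorem is nearly an equality for our section, then the short lattice vectors lie in a subspace close to a coordinate one. In that case the cube can be stretched along the remaining axes with almost no overlap between its translates, and Chakraborty's theorem becomes applicable.

The next theorem, which is elementary, shows what any further improvement would involve.

\begin{theorem} \label{t:siegel}
Put $n=\max(k,d-k+1)$. Then
\[ s_n^{\frac1{d-k}}\leq M_{d,k}\leq s_d^{\frac1{d-k}}+1,\qquad\text{and}\qquad M_{d,1}=s_d^{\frac1{d-1}}. \]
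\end{theorem}

In particular, $s_{d-1}\leq M_{d,d-1}\leq s_d+1$ for $d\geq3$. The optimal constant in Theorem \ref{t:mahler} is exactly $s_d^{1/(d-1)}$. For $d=3$ this is the value $2/\sqrt3$ found in \cite{GE}, and for $d=4$ it is $3/\sqrt[3]{19}$.

\begin{corollary} \label{cor:order}
As $d\to\infty$ we have, uniformly in $k$,
\[ \Big(\frac13-o(1)\Big)\frac{\ln d}{d-k}\leq\ln M_{d,k}\leq\frac12\cdot\frac{\ln d}{d-k}\,. \]
\end{corollary}

\begin{remark}
These results fall short of determining the order of $M_{d,k}^{\,d-k}$, which lies between $d^{1/3}$ and $d^{1/2}$. By Theorem \ref{t:siegel}, a bound $o(\sqrt d)$ for even one $k$ in each dimension would require a bound of the same kind in Siegel's lemma. We have not obtained one. Nor do we compute $c$: the difference $\pi/6-c$ depends on the constant in Theorem \ref{t:chak}, and the method makes it very small.
\end{remark}

\section{Lattices of rank $d-1$}

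From now on $L$ is a lattice of rank $d-1$ in $\R^d$, and $\mu_k(L)$ are its consecutive minima with respect to $\cB_d$. Let $\vec v_L$ be the cross product of the vectors of a basis of $L$, so that $|\vec v_L|=\det L$. Put
\[ \bxi=\vec v_L/\det L,\qquad\delta=\delta(L)=|\bxi|_\infty. \]
By Vaaler's theorem, the section of $\cB_d$ by $\bxi^\perp$ has volume at least $2^{d-1}$. So Minkowski's theorem gives
\begin{equation} \label{eq:vaaler}
  \mu_1(L)\cdots\mu_{d-1}(L)\leq\det L.
\end{equation}

\begin{lemma} \label{l:reduction}
$M_{d,k}$ is the supremum of $\mu_k(L)$ over all $L$ with $|\vec v_L|_\infty\leq1\leq\mu_1(L)$.
\end{lemma}

\begin{proof}
Let $\Pi=A^{-1}\cB_d$ satisfy \eqref{eq:hyp}, and take a primitive integer point $\vec w\in\Pi^\ast$. For $L=A(\Z^d\cap\vec w^\perp)$ we have $\vec v_L=\pm A'\vec w\in\cB_d$, and $\mu_j(L)\geq\mu_j(\Pi,\Z^d)$ for all $j\leq d-1$.

Conversely, given $L$, form $A$ from a basis of $L$ and a last column $R\bxi$. Then $A'$ maps the last unit vector to $\pm\vec v_L$, so this vector lies in $\Pi^\ast$. For large $R$ we have $\mu_j(\Pi,\Z^d)=\mu_j(L)$ for all $j\leq d-1$.
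\end{proof}

\begin{definition}
Let $V$ be a subspace spanned by points of $L$, with $m=d-1-\dim V\geq1$, and let $t\geq1$. We call the triple $(L,V,t)$ \emph{separated} if $\mu_1(L)\geq1$ and $|\vec z|_\infty\geq t$ for all $\vec z\in L\setminus V$.
\end{definition}

If $\mu_1(L)\geq1$ and $t=\mu_k(L)$, the points of $L$ with sup-norm less than $t$ span a subspace of dimension at most $k-1$. Enlarging it if necessary, we get a separated triple with $m=d-k$.

The next lemma is a standard device (cf. \cite[Chapter VIII]{cassels}).

\begin{lemma} \label{l:refine}
Let $(L,V,t)$ be separated and let $N\leq t$ be a positive integer. Then $L$ has index $N^m$ in a lattice $L'$ such that $(L',V,t/N)$ is separated.
\end{lemma}

\begin{proof}
Extend a basis of $L\cap V$ to a basis of $L$ and divide the $m$ added vectors by $N$. The resulting lattice satisfies $L'\cap V=L\cap V$. If $\vec z\in L'\setminus V$, then $N\vec z\in L\setminus V$, and so $|\vec z|_\infty\geq t/N\geq1$.
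\end{proof}

\section{Main tool: overlap of cubes}

We write $u_+=\max(u,0)$. The following statement is Theorem C of \cite{chakraborty}.

\begin{classic}[S.\,Chakraborty] \label{t:chak}
There is an absolute constant $\rho>0$ with the following property. Let $\Gamma$ be a finite abelian group, let $a_1,\ldots,a_n$ be positive reals, and let $y_1,\ldots,y_n\in\Gamma$. Put $\ell=\big(\frac13+\sum a_i^2\big)^{1/2}$, and for $S\subset\{1,\ldots,n\}$ put $a_S=\sum_{i\in S}a_i$, $y_S=\sum_{i\in S}y_i$. If
\[ \max\big(\tfrac12,a_1,\ldots,a_n\big)\leq\rho\ell\qquad\text{and}\qquad2^{-n}|\Gamma|\,\ell\leq\sqrt{2/\pi}+\rho, \]
then
\begin{equation} \label{eq:chak}
  2^{-n}\sum_{S\neq S',\ y_S=y_{S'}}\big(1-|a_S-a_{S'}|\big)_+\geq\rho,
\end{equation}
the sum being taken over ordered pairs.
\end{classic}

We need a version for lattices. Put $C=(-\frac12,\frac12)^d$ and
\[ \Omega(L)=\sum_{\vec z\in L\setminus\{\vec0\}}\vol\big(C\cap(C+\vec z)\big)=\sum_{\vec z\in L\setminus\{\vec0\}}\ \prod_{i=1}^d(1-|z_i|)_+. \]

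\begin{lemma} \label{l:chak}
If $\delta(L)<\rho$ and $\det L<\sqrt{6/\pi}+\rho$, then $\Omega(L)\geq\rho$.
\end{lemma}

\begin{proof}
Suppose that $\Omega(L)<\rho$. The three quantities depend continuously on a basis of $L$. After a perturbation and reflections in coordinate hyperplanes, we may therefore assume that $NL\subset\Z^d$ for some $N=2^r\geq2$, and that $L$ is orthogonal to a primitive vector $\vec w\in\Z^d$ with positive coordinates.

The group $\Gamma=(\Z^d\cap\vec w^\perp)/NL$ has order $N^{d-1}\det L/|\vec w|$. As $\Z^d\cap\vec w^\perp$ is a direct summand of $\Z^d$, the quotient map extends to a homomorphism $\psi\colon\Z^d\to\Gamma$. An integer point $\vec z$ belongs to $NL$ exactly when $\langle\vec w,\vec z\rangle=0$ and $\psi(\vec z)=0$.

Let $\vec e_1,\ldots,\vec e_d$ be the unit vectors, and consider the $n=dr$ pairs
\[ \big(2^lw_i,\ 2^l\psi(\vec e_i)\big),\qquad1\leq i\leq d,\quad0\leq l<r. \]
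Here $3\ell^2=(N^2-1)|\vec w|^2+1$, so $N|\vec w|/2\leq\ell\leq N|\vec w|/\sqrt3$. The largest weight is $N|\vec w|_\infty/2\leq\delta(L)\ell$, and $2^{-n}|\Gamma|\ell\leq\det L/\sqrt3$. Hence Theorem \ref{t:chak} applies.

Binary expansion identifies the sets $S$ with the points of $\{0,\ldots,N-1\}^d$. All the weights are integers, so the left-hand side of \eqref{eq:chak} equals
\[ N^{-d}\sum_{\vec z\in NL\setminus\{\vec0\}}\ \prod_{i=1}^d(N-|z_i|)_+=\Omega(L). \]
This is a contradiction.
\end{proof}

\section{Stretched cubes} \label{sec:boxes}

Fix a separated triple $(L,V,t)$ with $t<2$. Let $Q=(Q_{ij})$ be the orthogonal projection onto $\bxi^\perp\cap V^\perp$, and put
\[ q_j=Q_{jj},\qquad p_j=1-q_j,\qquad\Delta=\sum_{j=1}^dp_jq_j. \]
Then $0\leq q_j\leq1$, $\sum_jq_j=m$, and $\sum_{i\neq j}Q_{ji}^2=p_jq_j$. So $\Delta$ measures how far $Q$ is from a coordinate projection.

Take $0\leq\tau\leq t-1$ and a set $J$ of indices such that $p_j\leq1/2$ for all $j\in J$. Note that $|J|\leq2m$. Let $h_j=1+\tau$ for $j\in J$ and $h_j=1$ otherwise, and consider the box
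\[ B=B(J,\tau)=\big\{\vec x\in\R^d\ \big|\ |x_j|<h_j/2,\ j=1,\ldots,d\big\}. \]
The symbols $\PP$ and $\EE$ refer to the uniform distribution on $B$. We call the coordinate $x_j$, $j\in J$, \emph{marginal} if $|x_j|>(1-\tau)/2$. This happens with probability at most $2\tau$. Put
\[ R_j(\vec x)=\sum_{i\neq j}Q_{ji}x_i,\qquad E_j=\big\{\vec x\in B\ \big|\ x_j\text{ is marginal and }|R_j(\vec x)|\geq1/4\big\}. \]
Since $R_j$ does not involve $x_j$, Hoeffding's inequality gives
\begin{equation} \label{eq:hoeffding}
  \PP(E_j)\leq4\tau\exp\Big(-\frac1{32p_j}\Big).
\end{equation}
If $p_j=0$, then $E_j$ is empty and we read the exponential as zero.

\begin{lemma} \label{l:conflict}
Let $\vec x,\vec x'\in B$ be distinct and congruent modulo $L$. Then there is $j\in J$ such that $x_j$ and $x_j'$ are marginal and of opposite signs, and at least one of $\vec x$, $\vec x'$ lies in $E_j$.
\end{lemma}

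\begin{proof}
The point $\vec z=\vec x-\vec x'$ has sup-norm less than $t$, so $\vec z\in V$. As $\mu_1(L)\geq1$, we have $|z_j|\geq1$ for some $j$. This forces $j\in J$, and forces $x_j$, $x_j'$ to be marginal and of opposite signs. Finally, $Q\vec z=\vec0$ gives $|R_j(\vec x)-R_j(\vec x')|=q_j|z_j|\geq1/2$.
\end{proof}

Lemma \ref{l:conflict} bounds the measure of the multiply covered part of $B$. To use Lemma \ref{l:chak} we must control the multiplicities as well.

\begin{proposition} \label{p:overlap}
Let $J=\{j\mid p_j\leq1/2\}$ and $\tau=t-1$. If $\kappa=(t-1)\Delta\leq1/1536$, then
\[ \frac1{\vol B}\sum_{\vec z\in L\setminus\{\vec0\}}\vol\big(B\cap(B+\vec z)\big)=O(\kappa^{1/4}), \]
with an absolute implied constant.
\end{proposition}

\begin{proof}
For $l\geq1$ put $J_l=\{j\mid2^{-l-1}<p_j\leq2^{-l}\}$ and $K_l=J_1\cup\ldots\cup J_l$. For $j\in K_l$ we have $p_jq_j>2^{-l-2}$, whence
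\[ \tau|K_l|\leq2^{l+2}\kappa. \]
Let $B_0$ consist of the points of $B$ lying in none of the $E_j$. For $l\geq1$, let $B_l$ consist of the points for which $l$ is the largest index such that the point lies in some $E_j$ with $j\in J_l$. These sets partition $B$, and by \eqref{eq:hoeffding}
\[ \PP(B_l)\leq2^{l+4}\kappa\exp(-2^l/32),\qquad l\geq1. \]

Let $f_l$ be the function on $\R^d/L$ which counts the points of $B_l$ in a given class. We use the $L^2$-norm on $\R^d/L$ with respect to Lebesgue measure divided by $\vol B$. The quantity to be estimated is then $\|\sum_lf_l\|^2-1$. By Lemma \ref{l:conflict} we have $f_0\leq1$, and so $\|f_0\|\leq1$.

Fix $l\geq1$, and let $\nu(\vec x)$ be the number of marginal coordinates $x_j$ with $j\in K_l$. To $\vec x\in B_l$ assign the set of sign vectors in $\{+,-\}^{K_l}$ that agree with the signs of these coordinates. For two distinct congruent points of $B_l$, the index $j$ of Lemma \ref{l:conflict} belongs to $K_l$, so the assigned sets are disjoint. Hence, as in Kraft's inequality, $\sum2^{-\nu(\vec x)}\leq1$, where $\vec x$ runs over the points of $B_l$ in one class. The Cauchy--Schwarz inequality gives $f_l^2\leq\sum2^{\nu(\vec x)}$ on that class. Integrating, we get
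\[ \|f_l\|^2\leq\EE\big(2^\nu\mathbf1_{B_l}\big)\leq\big(\PP(B_l)\,\EE\,4^\nu\big)^{1/2}. \]
The coordinates are independent, so
\[ \EE\,4^\nu\leq(1+6\tau)^{|K_l|}\leq\exp(24\cdot2^l\kappa)\leq\exp(2^l/64). \]
Therefore
\[ \Big\|\sum_lf_l\Big\|\leq1+\sum_{l\geq1}\Big(2^{l+4}\kappa\exp(-2^l/64)\Big)^{1/4}=1+O(\kappa^{1/4}). \qedhere \]
\end{proof}

\section{Near-equality in Minkowski's theorem}

\begin{definition}
A sequence of separated triples $(L,V,t)$, in dimensions $d\to\infty$, is \emph{critical} if
\[ t<2,\qquad t^m\leq\sqrt d,\qquad\delta\leq\frac2{\sqrt d},\qquad\limsup\frac{\det L}{t^m}\leq\sqrt{6/\pi}. \]
\end{definition}

In this section all limits are taken along a critical sequence. Since $t-1\leq2\ln t$, every box $B(J,\tau)$ of Section \ref{sec:boxes} satisfies
\begin{equation} \label{eq:log}
  \tau m\leq\ln d,\qquad\tau|J|\leq2\ln d.
\end{equation}
Using $h_j^2-1\leq3\tau$ for $j\in J$, we get, uniformly in unit vectors $\vec u$ orthogonal to $\bxi$,
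\begin{equation} \label{eq:variance}
  \sum_ih_i^2\xi_i^2\to1,\qquad\sum_ih_i^2u_i\xi_i\to0.
\end{equation}

For a fixed $\e>0$ put
\[ W=\big\{\vec x\in B\ \big|\ |\langle\vec x,\bxi\rangle|<\e\big\},\qquad P_\e=\sqrt{6/\pi}\int_{-\e}^\e e^{-6u^2}du. \]

\begin{lemma} \label{l:clt}
We have $\PP(W)\to P_\e$. Uniformly in $r>0$ and in unit vectors $\vec u$ orthogonal to $\bxi$,
\[ \PP\big(\vec x\in W,\ |\langle\vec x,\vec u\rangle|<r\big)\geq P_\e\min\Big(\frac23,\frac{2r}{1+\tau}\Big)-o(1). \]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:variance} and the central limit theorem. For the second, it suffices to take any sequence of pairs $(\vec u,r)$ with $r\leq1$ and to verify the inequality along a subsequence. We may assume that $r\to r_0>0$ and $\tau\to\tau_0$.

Let $T=\{i\mid|u_i|>\sqrt\delta\}$. Then $|T|\leq1/\delta$, and so $\sum_{i\in T}\xi_i^2\leq\delta$. Split
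\[ \langle\vec x,\vec u\rangle=U_1+U_2,\qquad\langle\vec x,\bxi\rangle=\Theta_1+\Theta_2, \]
where the first summands collect the indices in $T$. Then $\Theta_1\to0$ in probability. The pair $(U_2,\Theta_2)$ is independent of $U_1$, and it is a sum of independent, uniformly small random vectors. Along a subsequence it converges in law to a Gaussian pair. The components of this pair are uncorrelated, by \eqref{eq:variance} and the bound $\sum_{i\in T}|u_i\xi_i|\leq\sqrt\delta$.

Hence, along a further subsequence, $(\langle\vec x,\vec u\rangle,\langle\vec x,\bxi\rangle)$ converges in law to a pair $(U,\Theta)$ of independent variables with $\PP(|\Theta|<\e)=P_\e$. The law of $U$ is symmetric and unimodal, being a limit of such laws, and its variance is at most $\sigma^2=(1+\tau_0)^2/12$. Gauss's inequality for unimodal laws (see \cite{unimodal}) gives
\[ \PP(|U|<r')\geq\min\Big(\frac23,\frac{r'}{\sqrt3\,\sigma}\Big)=\min\Big(\frac23,\frac{2r'}{1+\tau_0}\Big),\qquad r'>0. \]
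It remains to apply the convergence in law to the open rectangle $(-r',r')\times(-\e,\e)$ with $r'<r_0$, and to let $r'\to r_0$.
\end{proof}

\begin{proposition} \label{p:stability}
Along a critical sequence, $(t-1)\Delta\to0$.
\end{proposition}

\begin{proof}
Suppose that $(t-1)\Delta\geq\gamma>0$ along a subsequence. We shall construct a set that is too large to embed in $\R^d/L$.

\smallskip
\emph{Parameters.} Fix $p$ with $0<p\leq\gamma/10$, smaller than a suitable absolute constant. Put $J=\{j\mid p_j\leq p\}$, let $I$ be the complement of $J$, and put
\[ \alpha=\sum_{j\in J}p_j,\qquad\beta=\sum_{j\in I}q_j,\qquad\tau=\frac{p^2}{\alpha+\beta},\qquad\e=p^2. \]
Then $|J|-m=\alpha-\beta$. Since $\alpha+\beta\geq\Delta$, we have $\tau\leq p(t-1)/10$. We work in the box $B=B(J,\tau)$.

\smallskip
\emph{An expanding map.} For $j\in I$ let $X_j(\vec x)$ be the point of $[-\frac12,\frac12]$ nearest to $3(Q\vec x)_j$. For $j\in J$ let $X_j(\vec x)=0$. Define a continuous piecewise affine map of $\R^d$ by
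\[ F(\vec x)=\vec x+\tau\big(\vec X(\vec x)-\langle\vec X(\vec x),\bxi\rangle\bxi\big). \]
It preserves $\langle\vec x,\bxi\rangle$ and commutes with translations by vectors of $V$.

The map $F$ is injective. Indeed, $Q\bxi=\vec0$ and each $X_j$ is a nondecreasing function of $(Q\vec x)_j$, so
\[ \big\langle Q\vec x-Q\vec x',F(\vec x)-F(\vec x')\big\rangle\geq|Q\vec x-Q\vec x'|^2. \]
Thus $F(\vec x)=F(\vec x')$ implies $Q\vec x=Q\vec x'$. Then $\vec X(\vec x)=\vec X(\vec x')$, and so $\vec x=\vec x'$.

Let $D=D(\vec x)$ be the diagonal matrix with $D_{jj}=1$ if $j\in I$ and $|(Q\vec x)_j|<1/6$, and $D_{jj}=0$ otherwise. Almost everywhere, the Jacobian of $F$ equals
\[ \det\big(\mathrm{Id}+3\tau(\mathrm{Id}-\bxi\tr\bxi)DQ\big)=\det(\mathrm{Id}+3\tau DQD)\geq1+Y,\qquad Y=3\tau\sum_{j\in I}q_jD_{jj}. \]
Here we used the identity $\det(\mathrm{Id}+A_1A_2)=\det(\mathrm{Id}+A_2A_1)$ and the fact that $DQD$ is positive semidefinite. Note that $0\leq Y\leq3p^2\leq1$.

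For $j\in I$ with $q_j>0$, apply Lemma \ref{l:clt} with $\vec u=Q\vec e_j/\sqrt{q_j}$ and $r=1/(6\sqrt{q_j})$. Since $q_j<1-p$ and $\tau\leq p/10$, we have
\[ 3q_j\min\Big(\frac23,\frac{2r}{1+\tau}\Big)=\min\Big(2q_j,\frac{\sqrt{q_j}}{1+\tau}\Big)\geq\Big(1+\frac p3\Big)q_j. \]
Summing over $j$ and using $\tau\beta\leq1$, we obtain
\begin{equation} \label{eq:jacobian}
  \EE\big((1+Y)\mathbf1_W\big)\geq P_\e\Big(1+\tau\beta+\frac{p\tau\beta}3\Big)-o(1).
\end{equation}

\smallskip
\emph{Removing exceptional points.} Let $G$ be the set of points of $W$ which lie in none of the $E_j$, $j\in J$, and satisfy $|\langle\vec X,\bxi\rangle|\leq\delta^{-1/2}$.

The function $\langle\vec X,\bxi\rangle$ is odd, and its gradient $3QD\bxi$ has norm at most $3$. By Poincar\'e's inequality on a box with sides at most $2$, its second moment is at most $36/\pi^2<4$. For small $p$ we have $\exp(-1/(32p_j))\leq p^6p_j$ for all $j\in J$. So \eqref{eq:hoeffding} and Chebyshev's inequality give
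\[ \PP(W\setminus G)\leq4\tau\alpha p^6+4\delta\leq4p^8+o(1). \]
Also $P_\e\geq2\e\sqrt{6/\pi}\,(1-2\e^2)$. As $1+Y\leq2$ and $\e=p^2$, it follows from \eqref{eq:jacobian} that
\begin{equation} \label{eq:volume}
  \frac{\vol F(G)}{2\e}\geq(1+\tau)^{|J|}\sqrt{6/\pi}\,\Big(1+\tau\beta+\frac{p\tau\beta}3-O(p^4)-o(1)\Big).
\end{equation}
Here and below the constant in $O(p^4)$ is absolute.

Put $h=1+\tau+2\tau\sqrt\delta$. Then $h\leq1+3\tau\leq t$, and $F(G)$ is contained in the convex set
\[ Z=\big\{\vec x\in hC\ \big|\ |\langle\vec x,\bxi\rangle|<\e\big\}. \]
Distinct points of $F(G)$ are incongruent modulo $L$. Indeed, suppose that $F(\vec x)-F(\vec x')=\vec z\in L$ with $\vec x,\vec x'\in G$. Then $|\vec z|_\infty<t$, so $\vec z\in V$ and $F(\vec x)=F(\vec x'+\vec z)$. Hence $\vec x=\vec x'+\vec z$, and Lemma \ref{l:conflict} gives $\vec z=\vec0$. Consequently the image of $Z$ in $\R^d/L$ has volume at least $\vol F(G)$.

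\smallskip
\emph{Minkowski's dilation.} This step is the classical one. Put $\lambda=t/h\geq1$. Congruent points of $\lambda Z$ differ by a vector of $L\cap V$, and the same is true of $Z$. Slice both sets parallel to $V$. By convexity, the slice of $\lambda Z$ over a point $\lambda\vec y\in V^\perp$ contains a translate of the slice of $Z$ over $\vec y$. So its image in the torus $V/(L\cap V)$ is at least as large.

Since $\dim V^\perp=m+1$, the image of $\lambda Z$ in $\R^d/L$ has volume at least $\lambda^{m+1}\vol F(G)$. On the other hand, this image lies in the slab $|\langle\vec x,\bxi\rangle|<\lambda\e$, whose volume in $\R^d/L$ is $2\lambda\e\det L$. Therefore
\[ \frac{\det L}{t^m}\geq h^{-m}\,\frac{\vol F(G)}{2\e}\,. \]
By \eqref{eq:log} we have $h^m\leq(1+\tau)^m\exp(2\sqrt\delta\ln d)=(1+o(1))(1+\tau)^m$. Furthermore,
\[ (1+\tau)^{|J|-m}=(1+\tau)^{\alpha-\beta}\geq1+\tau\alpha(1-\tau/2)-\tau\beta. \]
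Combine these bounds with \eqref{eq:volume}, and recall that $\tau\alpha+\tau\beta=p^2$. We get
\[ \sqrt{\pi/6}\ \frac{\det L}{t^m}\geq1+\frac{\tau\alpha}2+\frac{p\tau\beta}3-O(p^4)-o(1)\geq1+\frac{p^3}3-O(p^4)-o(1). \]
For small $p$ this contradicts the definition of a critical sequence.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Suppose that the theorem is false. By Lemma \ref{l:reduction} there are lattices $L$ in dimensions $d\to\infty$, and indices $k=k(d)$, such that
\[ |\vec v_L|_\infty\leq1\leq\mu_1(L),\qquad\mu_k(L)^{d-k}\geq(1-o(1))\sqrt{\pi d/6}. \]
They give separated triples with $t=\mu_k(L)$ and $m=d-k$. By \eqref{eq:vaaler},
\[ t^m\leq\det L\leq\sqrt d. \]
Hence $\det L/t^m\leq\sqrt{6/\pi}+o(1)$, and $\delta\leq1/\det L\leq2/\sqrt d$ for large $d$.

Apply Lemma \ref{l:refine} with $N=\lfloor t\rfloor$. This changes neither $\delta$ nor $\det L/t^m$, and it replaces $t$ by $t/N<2$. We obtain a critical sequence, for which we keep the notation $(L,V,t)$. By Proposition \ref{p:stability}, $\kappa=(t-1)\Delta\to0$.

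Take $J=\{j\mid p_j\leq1/2\}$ and $\tau=t-1$. We have
\[ \big||J|-m\big|\leq\sum_j\min(p_j,q_j)\leq2\Delta, \]
so $t^{|J|-m}\to1$. Let $H$ be the diagonal matrix with entries $h_1,\ldots,h_d$, so that $B(J,\tau)=HC$. Put $L_1=H^{-1}L$. Then
\[ \vec v_{L_1}=\pm t^{-|J|}(\det L)\,H\bxi, \]
and $|H\bxi|\to1$ by \eqref{eq:variance}. Therefore
\[ \delta(L_1)\leq2\delta(L)\to0,\qquad\limsup\det L_1\leq\sqrt{6/\pi}. \]
At the same time, Proposition \ref{p:overlap} gives $\Omega(L_1)=O(\kappa^{1/4})\to0$. For large $d$ this contradicts Lemma \ref{l:chak}, which completes the proof.

\section{Lower bounds. Proof of Theorem \ref{t:siegel}}

We begin with a form of Schinzel's description \cite{schinzel} of $s_d$, and include the short proof.

\begin{lemma} \label{l:siegel}
$s_d$ is the supremum of $\mu_1(L)^{d-1}/|\vec v_L|_\infty$ over all lattices $L$ of rank $d-1$ in $\R^d$.
\end{lemma}

\begin{proof}
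By definition, $s_d$ is the supremum of this ratio over the lattices $\Z^d\cap\vec a^\perp$ with $\vec a$ primitive. The ratio is invariant under homotheties and continuous in a basis of $L$. So it suffices to approximate a lattice with an integer $d\times(d-1)$ basis matrix $A$ by homothetic copies of such lattices.

Choose $U\in\mathrm{GL}_d(\Z)$ such that the entries of $UA$ below the main diagonal vanish. Let $S$ be the $d\times(d-1)$ matrix with ones in the positions $(j+1,j)$ and zeros elsewhere. For any positive integer $N$, deleting the first row of $NUA+S$ leaves a triangular matrix with unit diagonal. Hence the columns of $NA+U^{-1}S$ generate all the integer points of their span. After division by $N$ they tend to the columns of $A$ as $N\to\infty$.
\end{proof}

Lemmas \ref{l:reduction} and \ref{l:siegel}, together with $s_d\geq1$, give $M_{d,1}=s_d^{1/(d-1)}$. By \eqref{eq:hyp} and $s_d\geq1$, this is also the optimal constant in Theorem \ref{t:mahler}.

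For the upper bound, let $|\vec v_L|_\infty\leq1\leq\mu_1(L)$ and $N=\lfloor\mu_k(L)\rfloor$. Lemma \ref{l:refine} gives a lattice $L'$ with $\mu_1(L')\geq1$ and $|\vec v_{L'}|_\infty\leq N^{-(d-k)}$. By Lemma \ref{l:siegel} we have $N^{d-k}\leq s_d$, whence $\mu_k(L)<s_d^{1/(d-k)}+1$.

For the lower bound, take a lattice $L_0\subset\R^n$ of rank $n-1$ whose ratio
\[ s=\mu_1(L_0)^{n-1}/|\vec v_{L_0}|_\infty \]
is at least $1$ and arbitrarily close to $s_n$. Put $t=s^{1/(d-k)}$.

If $n=d-k+1$, scale $L_0$ so that $|\vec v_{L_0}|_\infty=1$. Then $\mu_1(L_0)=t$, and we put $L=\Z^{k-1}\oplus L_0$.

If $n=k$, scale $L_0$ so that $\mu_1(L_0)=1$. Then $|\vec v_{L_0}|_\infty=1/s$, and we put $L=L_0\oplus t\Z^{d-k}$.

In both cases $|\vec v_L|_\infty=1\leq\mu_1(L)$, and the points of $L$ with sup-norm less than $t$ span a subspace of dimension at most $k-1$. So $\mu_k(L)\geq t$, and Lemma \ref{l:reduction} completes the proof of Theorem \ref{t:siegel}.

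Finally, suppose that the coordinates of $\vec a\in\Z^n$ have pairwise distinct subset sums. Then every nonzero integer point orthogonal to $\vec a$ has sup-norm at least $2$, so $s_n\geq2^{n-1}/|\vec a|_\infty$. Theorem \ref{t:alexeev} therefore gives $s_n\gg n^{1/3}$. Since $\max(k,d-k+1)>d/2$, Theorem \ref{t:siegel} yields $M_{d,k}^{\,d-k}\gg d^{1/3}$ uniformly in $k$. Together with Theorem \ref{t:GE}, this proves Corollary \ref{cor:order}.

\end{document}
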